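\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\mainbox}[1]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}

\title{Necessary and sufficient conditions for density of\\ Sobolev, Besov and Triebel--Lizorkin spaces on $d$-sets}
\author{Claude}
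\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma\subset\Rn$ be a $d$-set, $0<d<n$, and let $H^s_\Gamma$ consist of the elements of $H^s(\Rn)$ supported in $\Gamma$. We determine all pairs $s_1>s_2$ for which $H^{s_1}_\Gamma$ is dense in $H^{s_2}_\Gamma$. Write $-s_i-\frac{n-d}2=m_i+\sigma_i$ with $m_i\in\N_0$ and $0<\sigma_i\le1$. We prove that: (i) density holds if and only if $m_1=m_2$ or $\Gamma$ is not flat of order $\sigma_2$, an intrinsic condition on approximate normals to $\Gamma$; (ii) density holds for all such pairs if and only if no piece of $\Gamma$ with positive measure and small relative boundary lies in a $C^{1,\tau}$ hypersurface for some $\tau>0$, as is the case whenever $d>n-1$; and (iii) every pattern allowed by (i) occurs for every $d<n-1$. The results are proved for Besov and Triebel--Lizorkin spaces, limiting cases included. They settle the optimality problem, and the Besov limiting case, left open by Caetano, Hewett and Moiola.\\[2mm]
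\indent\emph{Keywords:} density, Besov space, Triebel--Lizorkin space, $d$-set, trace, flatness.\\[1mm]
\indent\emph{MSC:} 46E35, 28A80, 28A75.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a closed set $\Gamma\subset\Rn$ put $H^s_\Gamma:=\{u\in H^s(\Rn):\supp u\subset\Gamma\}$. Our subject is the following question.
\begin{itemize}
\item[Q:] For which $s_1>s_2$ is $H^{s_1}_\Gamma$ dense in $H^{s_2}_\Gamma$?
\end{itemize}
It is the second of two density questions studied by Caetano, Hewett and Moiola in \cite{CHM}. Like them, we take $\Gamma$ to be a $d$-set with $0<d<n$. We describe the results here for $H^s$, and treat Besov and Triebel--Lizorkin spaces in the later sections. The space $H^s_\Gamma$ is non-trivial exactly when $s<-\frac{n-d}2$, so we write
\[
-s_i-\frac{n-d}2=m_i+\sigma_i,\qquad m_i\in\N_0,\quad 0<\sigma_i\le1,\quad i=1,2.
\]

The main result on Q in \cite[Thm.~6.14]{CHM} gives density when $m_1=m_2$ and $\sigma_2<1$. Two problems were left open there. One is the limiting case $\sigma_2=1$ \cite[Rmks.~6.9, 6.15]{CHM}. For the spaces $H^s_p$ this follows from the later work of Hinz, Chandler-Wilde and Hewett \cite{HCH} on kernels of traces, which uses fine potential theory; we know of no such result for general Besov spaces. The other is whether $m_1=m_2$ is necessary. It is necessary for discs and smooth manifolds, and the case $d\notin\N$ is posed as an open problem in \cite[Rmk.~6.19]{CHM}. A relevant classical fact is that, on sets preserving Markov's inequality, the trace of a function determines the traces of its derivatives \cite{JW}. Together with \cite{CHM,HCH} this gives density across different $m_i$ for that class of sets, although we have not seen this consequence recorded.

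Our main contribution, in \S\ref{sec:density}, is an answer to Q for every $d$-set and all indices. Let $\mu$ be the Hausdorff measure $\mathcal H^d$ restricted to $\Gamma$. For $0<\sigma<1$ say that $\Gamma$ is \emph{$\sigma$-flat} if some non-zero $v\in L_2(\mu;\Rn)$ satisfies
\begin{equation}\label{eq:energy}
\iint_{|x-y|\le1}\left(|v(x)-v(y)|^2+\frac{|v(x)\cdot(x-y)|^2}{|x-y|^2}\right)\frac{d\mu(x)\,d\mu(y)}{|x-y|^{d+2\sigma}}<\infty .
\end{equation}
Thus $v$ is a field of approximate normals with smoothness $\sigma$. Definition~\ref{def:flat} also covers $\sigma=1$. Theorem~\ref{thm:main} implies that
\[
H^{s_1}_\Gamma\text{ is dense in }H^{s_2}_\Gamma\quad\Longleftrightarrow\quad m_1=m_2\ \text{ or }\ \Gamma\text{ is not $\sigma_2$-flat}.
\]
So, once $m_1<m_2$, the answer is independent of $s_1$ and \emph{periodic} in $s_2$. The proof has two ingredients. Theorem~\ref{thm:kernel} identifies the kernel of the trace, limiting cases included, without using capacities. Proposition~\ref{prop:power} shows that the obstructions given by derivatives of different orders are all equivalent.

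In \S\ref{sec:patches} we deduce a purely geometric criterion. Theorem~\ref{thm:patch} says that
\[
H^{s_1}_\Gamma\text{ is dense in }H^{s_2}_\Gamma\text{ for all }s_2<s_1<-\tfrac{n-d}2\quad\Longleftrightarrow\quad\Gamma\text{ has no patch},
\]
where a \emph{patch} is a subset of positive measure that lies in a $C^{1,\tau}$ hypersurface and has small boundary relative to $\Gamma$. The restriction $m_1=m_2$ is therefore never needed when $d>n-1$. For each $d\le n-1$, integer or not, it is necessary for some $d$-sets. In \S\ref{sec:examples} we construct sets for which density holds and fails alternately, on infinitely many intervals, as $s_2$ decreases.

We do not consider $p\le1$, Besov spaces with $q\le1$, or closed sets other than $d$-sets (for which see \cite[Rmk.~6.20]{CHM}). Nor do we address the first question of \cite{CHM}, on domains; recent results on it are in \cite{CCH}.

\section{Motivation: Galerkin methods on fractals}

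Integral equations for scattering by a fractal $\Gamma$ are posed in spaces $H^s_\Gamma$, and can be discretised with trial functions $h\mu$, $h\in L_2(\mu)$ \cite{BEM}. Such a method converges for all data only if these measures are dense in $H^s_\Gamma$; see also \cite{HCH}. Theorem~\ref{thm:measures} decides this for every $s$. For instance, if $\Gamma\subset\R^2$ is a $d$-set with $1<d<2$, which is the range of $d<2$ in which $H^{-1/2}_\Gamma\ne\{0\}$, then the measures $h\mu$ are dense in every non-trivial $H^s_\Gamma$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $0<d<n$ and $\Gamma\subset\Rn$ is a $d$-set: a non-empty closed set such that $\mu=\mathcal H^d|_\Gamma$ satisfies $\mu(B(x,r))\approx r^d$ for $x\in\Gamma$ and $0<r\le1$. Balls are closed. The norms of $L_p(\Rn)$ and $L_p(\mu)$ are $\|\cdot\|_p$ and $\|\cdot\|_{p,\mu}$. Constants in $\lesssim$ and $\approx$ may depend on the order of a derivative, but never on scales or points. Unless stated otherwise,
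\[
1<p,q<\infty,\qquad \theta:=\frac{n-d}p ,
\]
and $p',q'$ are the conjugate exponents.

For $A\in\{B,F\}$, the spaces $A^s_{p,q}=A^s_{p,q}(\Rn)$ are those of \cite{Tri83}; in particular $F^s_{p,2}=H^s_p$ and $F^s_{p,p}=B^s_{p,p}$. We write $A^s_{p,q,\Gamma}$ for the subspace of elements supported in $\Gamma$, and $\widetilde A^s_{p,q}(\Gamma^c)$ for the closure of $\cD(\Gamma^c)$ in $A^s_{p,q}$.

\begin{prop}[{\cite[Thm.~2.11.2]{Tri83}, \cite[Prop.~3.5]{CHM}}]\label{prop:dual}
For $s\in\R$, the spaces $A^s_{p,q}$ and $A^{-s}_{p',q'}$ are dual to each other under the extension of the distributional pairing. The annihilator of $A^{-s}_{p',q',\Gamma}$ is $\widetilde A^s_{p,q}(\Gamma^c)$.
\end{prop}

The next lemma reduces everything to Besov spaces. The argument is that of Frazier and Jawerth \cite{FJ} for traces.

\begin{lem}\label{lem:FB}
If $s\in\R$ and $0<q<\infty$ then $F^s_{p,q,\Gamma}=B^s_{p,p,\Gamma}$, with equivalent quasi-norms.
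\end{lem}
\begin{proof}
Let $u$ belong to either space. By the characterisation through sufficiently smooth compactly supported wavelets \cite[Thm.~1.20]{Tri08},
\[
\|u|F^s_{p,r}\|\approx\Big\|\Big(\sum_Q a_Q^r\mathbf 1_Q\Big)^{1/r}\Big\|_p,\qquad r\in\{p,q\},
\]
the two sides being finite together. Here $Q$ runs over dyadic cubes of side $l(Q)\le1$, the numbers $a_Q\ge0$ do not depend on $r$, and $a_Q=0$ unless $\dist(Q,\Gamma)\lesssim l(Q)$. Since $\Gamma$ is porous \cite[Prop.~4.3]{Cae}, each such cube has a ball $B_Q$ within distance $\lesssim l(Q)$ whose radius and distance to $\Gamma$ are both $\approx l(Q)$. These balls have bounded overlap. The Fefferman--Stein maximal inequality allows $\mathbf 1_Q$ to be replaced by $\mathbf 1_{B_Q}$. The right-hand side is then $\approx(\sum_Qa_Q^p|Q|)^{1/p}$ for both values of $r$.
\end{proof}

\paragraph{Averages and majorants.}
For $j\in\N_0$ let $N_j:=\{z:\dist(z,\Gamma)<2^{-j-3}\}$. Fix smooth $\chi_j$ supported in $N_j$, equal to $1$ on $N_{j+1}$, with $|D^\beta\chi_j|\lesssim2^{j|\beta|}$. Note that $\mu(B(z,2^{-j-2}))\gtrsim2^{-jd}$ for $z\in N_j$. For $w\ge0$ on $\Gamma$, H\"older's inequality and Fubini's theorem give
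\begin{equation}\label{eq:I}
\|I_jw\|_p\lesssim2^{-j\theta}\|w\|_{p,\mu},\qquad\text{where}\quad I_jw(z):=2^{jd}\int_{B(z,2^{-j})}w\,d\mu .
\end{equation}
Let $\omega(z):=(1+|z|^2)^{-n}$ and $\omega_j:=2^{jn}\omega(2^j\cdot)$. Then $|D^\beta\omega|\lesssim\omega$ and $|\nabla\omega|\le n\omega$. Hence, for $0\le w\in L_p(\Rn)$, the function $U=\omega_j*w$ satisfies
\begin{equation}\label{eq:U}
|D^\beta U|\lesssim2^{j|\beta|}U,\qquad U(y)\le e^{n2^j|x-y|}U(x),\qquad 2^{-j\theta}\|U\|_{p,\mu}\lesssim\|U\|_p\lesssim\|w\|_p .
\end{equation}
For the bound on $\|U\|_{p,\mu}$, integrate $U(x)^p\lesssim2^{jn}\int_{B(x,2^{-j})}U^p$ with respect to $\mu$. Fubini's theorem also shows that $I_jw\lesssim\omega_j*I_jw$ for $w\ge0$ on $\Gamma$.

\paragraph{Dyadic pieces and traces.}
Fix a real Schwartz function $\Phi$ with $\int\Phi=1$, whose Fourier transform is constant on $B(0,1)$ and vanishes outside $B(0,3/2)$. Put $\Phi_j:=2^{jn}\Phi(2^j\cdot)$. For $t\ge0$ and $f\in B^{\theta+t}_{p,q}$ define
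\[
F_j:=\Phi_j*f,\qquad f_j:=F_j-F_{j-1},\qquad U_j:=\omega_j*|f_j|,\qquad\eps_j:=2^{j(\theta+t)}\|f_j\|_p ,
\]
with $F_{-1}:=0$. Then $\|(\eps_j)|\ell_q\|\approx\|f|B^{\theta+t}_{p,q}\|$ and $F_j\to f$ in $B^{\theta+t}_{p,q}$. For a function named $g$ we write $G_j,g_j$ in place of $F_j,f_j$. From $f_j=\Phi_{j+1}*f_j$ and \eqref{eq:U},
\begin{equation}\label{eq:piece}
|D^\beta f_j(z)|\lesssim2^{j|\beta|}U_j(x)\quad\text{if }|z-x|\le4\cdot2^{-j},\qquad\quad\|U_j\|_{p,\mu}\lesssim2^{-jt}\eps_j .
\end{equation}
So for $|\beta|<t$ the restrictions $D^\beta F_j|_\Gamma$ converge, $\mu$-a.e.\ and in $L_p(\mu)$, to a limit $\tr D^\beta f$, and
\begin{equation}\label{eq:tail}
\|\tr D^\beta f-D^\beta F_j\|_{p,\mu}\lesssim\sum_{k>j}2^{k(|\beta|-t)}\eps_k .
\end{equation}
The map $f\mapsto\tr D^\beta f$ is bounded into $L_p(\mu)$, and it gives the pointwise restriction when $f$ is smooth. It is therefore the usual trace.

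For integers $k<t$ put $\Tr_kf:=(\tr D^\beta f)_{|\beta|\le k}$ and
\[
\cM_k:=\operatorname{span}\{D^\beta(\varphi\mu):\varphi\in\cD(\Rn),\ |\beta|\le k\},
\]
with $\Tr_{-1}=0$ and $\cM_{-1}=\{0\}$. We have $\langle D^\beta(\varphi\mu),f\rangle=(-1)^{|\beta|}\int\varphi\tr D^\beta f\,d\mu$, so
\begin{equation}\label{eq:ann}
\cM_k\subset B^{-\theta-t}_{p',q',\Gamma},\quad\text{and the annihilator of $\cM_k$ in $B^{\theta+t}_{p,q}$ is }\ker\Tr_k .
\end{equation}

Functions will be constructed with the following standard lemma.

\begin{lem}\label{lem:sum}
Let $0<s<L\in\N$ and $(b_j)\in\ell_q$. If smooth functions $h_j$ satisfy $\|D^\beta h_j\|_p\le2^{j(|\beta|-s)}b_j$ for $|\beta|\le L$, then $\sum_jh_j$ converges in $B^s_{p,q}$ and has norm $\lesssim\|(b_j)|\ell_q\|$.
\end{lem}
\begin{proof}
The $k$th dyadic piece of $h_j$ has $L_p$ norm $\lesssim2^{-ks}\min\{2^{(k-j)s},2^{(j-k)(L-s)}\}b_j$. Apply Young's inequality for sequences.
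\end{proof}

\section{Equality between $\widetilde B^s_{p,q}(\Gamma^c)$ and the kernel of the trace}

For non-integer $t$ the next theorem is in \cite[Prop.~6.7]{CHM}, and its $H^s_p$ analogue, with integer $t$ allowed, is in \cite{HCH}. Both rest on Netrusov's spectral synthesis theorem \cite[Thm.~10.1.1]{AH}; see \cite{HN} for synthesis in more general spaces. We argue directly, by averaging cut-offs over many scales. This is a form of the classical logarithmic cut-off.

\begin{thm}\label{thm:kernel}
Let $t\ge0$, and let $m$ be the integer with $m<t\le m+1$. Then
\[
\widetilde B^{\theta+t}_{p,q}(\Gamma^c)=\{f\in B^{\theta+t}_{p,q}:\Tr_mf=0\}.
\]
\end{thm}
\begin{proof}
The inclusion $\subset$ follows from the continuity of the trace. Let $\Tr_mf=0$. If $x\in\Gamma$ and $|z-x|\le2^{-j}$, then for every $\beta$
\[
2^{-j|\beta|}|D^\beta F_j(z)|\lesssim w_j(x):=\sum_{|\gamma|\le m}2^{-j|\gamma|}|D^\gamma F_j(x)|+\sum_{k\le j}2^{(k-j)(m+1)}U_k(x).
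\]
For $|\beta|>m$ this follows from \eqref{eq:piece}, and for $|\beta|\le m$ from \eqref{eq:piece} and Taylor's formula. By \eqref{eq:piece} and \eqref{eq:tail},
\[
2^{jt}\|w_j\|_{p,\mu}\lesssim\sum_{k>j}2^{(k-j)(m-t)}\eps_k+\sum_{k\le j}2^{(k-j)(m+1-t)}\eps_k\lesssim b_j:=\sup_k\eps_k+\sum_{k\le j}\eps_k .
\]
Since $(\eps_k)\in\ell_q$ and $1<q<\infty$, we have $b_j=o(j^{1/q'})$. Averaging over $x$ gives $|D^\beta F_j|\lesssim2^{j|\beta|}I_jw_j$ on $N_j$. Hence $\|D^\beta(\chi_jF_j)\|_p\lesssim2^{j(|\beta|-\theta-t)}b_j$ by \eqref{eq:I}, and Lemma~\ref{lem:sum} yields
\[
\Big\|\frac1J\sum_{j=J+1}^{2J}\chi_jF_j\,\Big|B^{\theta+t}_{p,q}\Big\|\lesssim J^{-1/q'}b_{2J}\longrightarrow0\qquad(J\to\infty).
\]
As $F_j\to f$, the functions $J^{-1}\sum_{j=J+1}^{2J}(1-\chi_j)F_j$ converge to $f$. Each is smooth, vanishes near $\Gamma$, and has all its derivatives in $L_p$. Cutting off at infinity shows that each belongs to $\widetilde B^{\theta+t}_{p,q}(\Gamma^c)$.
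\end{proof}

\section{Density of $A^{s_1}_{p_1,q_1,\Gamma}$ in $A^{s_2}_{p_2,q_2,\Gamma}$}\label{sec:density}

\begin{defn}\label{def:flat}
Let $0<\sigma\le1$. Given $v\in L_p(\mu;\Rn)$ and matrix fields $\Lambda_j\in L_p(\mu;\R^{n\times n})$, $j\in\N_0$, put, for $x,y\in\Gamma$,
\begin{gather*}
P_j^x(z):=v(x)\cdot(z-x)+(z-x)\cdot\Lambda_j(x)(z-x),\qquad
\delta_j(x,y):=2^j\max_{B(x,2^{-j})}|P^x_j-P^y_{j+1}|,\\
\Delta_j:=\Big(2^{jd}\iint_{|x-y|\le2^{-j}}\delta_j(x,y)^p\,d\mu(x)\,d\mu(y)\Big)^{1/p}.
\end{gather*}
We call $\Gamma$ \emph{$(\sigma,p,q)$-flat} if the fields can be chosen so that $v\ne0$ and $(2^{j\sigma}\Delta_j)\in\ell_q$.
\end{defn}

Since $P^y_{j+1}(y)=0$, we have
\begin{equation}\label{eq:lower}
\delta_j(x,y)\ge2^j|P_j^x(y)|\qquad\text{for }|x-y|\le2^{-j}.
\end{equation}
Flatness thus asks that $\Gamma$ be well approximated, where $v\neq0$, by a coherent family of quadrics $\{P^x_j=0\}$ with normals $v(x)$. It clearly persists when $\sigma$ is decreased. For $\sigma<1$ the next lemma shows that one may take $\Lambda_j=0$, and then
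\begin{equation}\label{eq:planes}
\delta_j(x,y)\approx|v(x)-v(y)|+2^j|v(x)\cdot(x-y)|\qquad\text{for }|x-y|\le2^{-j}.
\end{equation}
For $p=q=2$, summing over $j$ gives the condition \eqref{eq:energy}.

The lemma is a statement of Whitney type. For $\sigma<1$ it amounts to the trace theorem of Jonsson and Wallin \cite[Ch.~VI]{JW} for the jet $(0,v)$, and the proof uses their method of averaging polynomials.

\begin{lem}\label{lem:g}
Let $0<\sigma\le1$. Then $\Gamma$ is $(\sigma,p,q)$-flat if and only if there is a real function
\begin{equation}\label{eq:g}
g\in B^{\theta+1+\sigma}_{p,q}\qquad\text{with}\qquad\tr g=0\quad\text{and}\quad\tr\nabla g\ne0 .
\end{equation}
If this holds and $\sigma<1$, one can take $\Lambda_j=0$ in Definition~\ref{def:flat}.
\end{lem}
\begin{proof}
\emph{Step 1: from $g$ to the fields.} Let $v:=\tr\nabla g$. If $\sigma<1$ put $\kappa=1$ and $\Lambda_j=0$. If $\sigma=1$ put $\kappa=2$ and $\Lambda_j=\frac12\nabla^2G_j|_\Gamma$. For $x\in\Gamma$ and $|z-x|\le4\cdot2^{-j}$, Taylor's formula of degree $\kappa$ and \eqref{eq:piece} give
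\[
2^j|P^x_j(z)-G_j(z)|\lesssim R_j(x):=2^j|G_j(x)|+|v(x)-\nabla G_j(x)|+\sum_{k\le j}2^{(k-j)\kappa}2^kU_k(x).
\]
If $|x-y|\le2^{-j}$ and $z\in B(x,2^{-j})$, then also $2^j|g_{j+1}(z)|\lesssim2^{j+1}U_{j+1}(y)\le R_{j+1}(y)$. Hence $\delta_j(x,y)\lesssim R_j(x)+R_{j+1}(y)$, and $\Delta_j\lesssim\|R_j\|_{p,\mu}+\|R_{j+1}\|_{p,\mu}$. By \eqref{eq:piece} and \eqref{eq:tail} with $t=1+\sigma$,
\[
2^{j\sigma}\|R_j\|_{p,\mu}\lesssim\sum_{k>j}2^{(j-k)\sigma}\eps_k+\sum_{k\le j}2^{(k-j)(\kappa-\sigma)}\eps_k .
\]
This sequence is in $\ell_q$ because $0<\sigma<\kappa$.

\emph{Step 2: from the fields to $g$.} Fix $0\le\phi\in\cD(\Rn)$, supported in $B(0,\frac12)$ and equal to $1$ on $B(0,\frac14)$. For $z\in N_j$ put
\[
K_j(z,x):=\frac{\phi(2^j(z-x))}{\int\phi(2^j(z-y))\,d\mu(y)},\qquad S_j(z):=\int K_j(z,x)P^x_j(z)\,d\mu(x).
\]
The kernel has $\mu$-integral $1$ in $x$, vanishes for $|z-x|>2^{-j-1}$, and satisfies $|D_z^\beta K_j|\lesssim2^{j(d+|\beta|)}$. On $N_{j+1}$,
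\[
S_{j+1}(z)-S_j(z)=\iint K_j(z,x)K_{j+1}(z,y)\big(P^y_{j+1}(z)-P^x_j(z)\big)\,d\mu(x)\,d\mu(y),
\]
and only pairs with $|x-y|\le2^{-j}$ contribute. By equivalence of norms on quadratic polynomials, $|D^\beta(P^y_{j+1}-P^x_j)|\lesssim2^{j(|\beta|-1)}\delta_j(x,y)$ on $B(x,2^{-j})$. Therefore, on $N_{j+1}$,
\[
|D^\beta(S_{j+1}-S_j)|\lesssim2^{j(|\beta|-1)}I_j\bar\delta_j,\qquad\text{where}\quad\bar\delta_j(x):=2^{jd}\int_{B(x,2^{-j})}\delta_j(x,y)\,d\mu(y),
\]
and $\|\bar\delta_j\|_{p,\mu}\lesssim\Delta_j$. Also $|D^\beta S_0|\lesssim I_0(|v|+|\Lambda_0|)$ on $N_0$. By \eqref{eq:I} and Lemma~\ref{lem:sum}, the series
\[
g:=\chi_0S_0+\sum_{j\ge0}\chi_{j+1}(S_{j+1}-S_j)
\]
converges in $B^{\theta+1+\sigma}_{p,q}$. Near $\Gamma$ its partial sums are the $S_j$. For $y\in\Gamma$, the identity $S_j-P^y_{j+1}=\int K_j(\cdot,x)(P^x_j-P^y_{j+1})\,d\mu(x)$ gives
\[
2^j|S_j(y)|+|\nabla S_j(y)-v(y)|\lesssim2^{jd}\int_{B(y,2^{-j})}\delta_j(x,y)\,d\mu(x).
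\]
The right-hand side has $L_p(\mu)$ norm $\lesssim\Delta_j\to0$. So $\tr g=0$ and $\tr\nabla g=v$.
\end{proof}

We now pass from first derivatives to derivatives of order $m$. The obvious candidate $g^m$ is in general neither smooth enough nor integrable enough. We instead take powers of the $G_j$, keep only their increments near $\Gamma$, and stop wherever a positive majorant becomes large. The telescoping is modelled on Meyer's paralinearisation \cite{Mey}, and the stopping on the smooth truncation of positive potentials \cite[\S3.3]{AH}.

\begin{prop}\label{prop:power}
Let $0<\sigma\le1$ and $m\in\N$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\Gamma$ is $(\sigma,p,q)$-flat;
\item some $f\in B^{\theta+m+\sigma}_{p,q}$ has $\Tr_{m-1}f=0$ and $\Tr_mf\ne0$;
\item some $f\in B^{\theta+m+\sigma}_{p,q}$ has $\tr f=0$ and $\Tr_mf\ne0$.
\end{enumerate}
\end{prop}
\begin{proof}
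Clearly (b) implies (c). Given (c), let $k\le m-1$ be the largest integer with $\Tr_kf=0$. For some $\beta$ with $|\beta|=k$, the real or imaginary part of $D^\beta f\in B^{\theta+m-k+\sigma}_{p,q}\subset B^{\theta+1+\sigma}_{p,q}$ satisfies \eqref{eq:g}. So (a) holds.

Now assume (a). Take $g$ as in \eqref{eq:g} and put $v:=\tr\nabla g$.

\emph{Step 1: majorants.} Define
\[
V_j:=2^j\omega_j*\big(|g_j|+I_j|G_j|\big),\qquad W_j:=\sum_{k\le j}V_k,\qquad W:=\sum_{k\ge0}V_k,
\]
with $W_{-1}:=0$. Let $\eps'_j:=\sum_{k\ge j}2^{j-k}\eps_k$, so that $(\eps'_j)\in\ell_q$. Since $\tr g=0$, \eqref{eq:tail} gives $\|G_j\|_{p,\mu}\lesssim2^{-j(1+\sigma)}\eps'_j$. By \eqref{eq:I} and \eqref{eq:U},
\begin{equation}\label{eq:Vnorm}
\|V_j\|_p\lesssim2^{-j(\theta+\sigma)}\eps'_j,\qquad\|V_j\|_{p,\mu}\lesssim2^{-j\sigma}\eps'_j .
\end{equation}
In particular $W<\infty$ $\mu$-a.e. We claim that on $N_j$, for all $\beta$,
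\begin{equation}\label{eq:major}
2^j|D^\beta g_j|+|D^\beta V_j|\lesssim2^{j|\beta|}V_j,\qquad 2^j|D^\beta G_j|+|D^\beta W_j|\lesssim2^{j|\beta|}W_j .
\end{equation}
Since $2^kU_k\le V_k$, everything except the bound on $G_j$ itself follows from \eqref{eq:U} and \eqref{eq:piece}. For $z\in N_j$ we have $|\nabla G_j|\lesssim W_j(z)$ on $B(z,2^{-j})$. Thus $|G_j(z)|\lesssim|G_j(x)|+2^{-j}W_j(z)$ for $x\in\Gamma\cap B(z,2^{-j})$. Averaging over $x$ and using $I_j|G_j|\lesssim\omega_j*I_j|G_j|\le2^{-j}V_j$ proves the claim.

\emph{Step 2: construction.} Fix $\lambda>0$ such that $E:=\{x\in\Gamma:W(x)<\lambda,\ v(x)\ne0\}$ has positive measure. Constants may now depend on $\lambda$. Let $\zeta\in C^\infty(\R)$ equal $1$ on $(-\infty,\lambda]$ and $0$ on $[2\lambda,\infty)$, and put
\[
\Psi_j:=\zeta(W_j)\,G_j^m,\qquad\Psi_{-1}:=0 .
\]
With $W_{j,r}:=(1-r)W_{j-1}+rW_j$ and $G_{j,r}:=(1-r)G_{j-1}+rG_j$,
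\[
\Psi_j-\Psi_{j-1}=\int_0^1\Big(\zeta'(W_{j,r})\,V_j\,G_{j,r}^m+m\,\zeta(W_{j,r})\,g_j\,G_{j,r}^{m-1}\Big)\,dr .
\]
The integrand vanishes on the open set where $W_{j,r}>2\lambda$. At all other points of $N_j$, \eqref{eq:major} for $j-1$ and $j$ gives $2^j|D^\beta G_{j,r}|+|D^\beta W_{j,r}|\lesssim2^{j|\beta|}$. The product and chain rules then yield
\[
|D^\beta(\Psi_j-\Psi_{j-1})|\lesssim2^{j(|\beta|-m)}V_j\qquad\text{on }N_j .
\]
By \eqref{eq:Vnorm} and Lemma~\ref{lem:sum}, the series $f:=\sum_{j\ge0}\chi_j(\Psi_j-\Psi_{j-1})$ converges in $B^{\theta+m+\sigma}_{p,q}$.

\emph{Step 3: traces.} Near $\Gamma$ the partial sums of the series are the $\Psi_j$. So $D^\beta\Psi_j\to\tr D^\beta f$ in $L_p(\mu)$ for $|\beta|\le m$. By \eqref{eq:major}, $|D^\beta\Psi_j|\lesssim2^{j(|\beta|-m)}$ on $\Gamma$, and therefore $\Tr_{m-1}f=0$.

Let $|\beta|=m$ and $x\in E$. Then $\Psi_j=G_j^m$ near $x$. In the expansion of $D^\beta(G_j^m)$, either each factor is differentiated exactly once, or some factor is not differentiated. Hence, by \eqref{eq:major},
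\[
D^\beta\Psi_j(x)=m!\,(\nabla G_j(x))^\beta+O\big(2^j|G_j(x)|\big).
\]
Now $\nabla G_j\to v$ $\mu$-a.e., and $2^jG_j\to0$ $\mu$-a.e.\ because $\sum_j2^j\|G_j\|_{p,\mu}<\infty$. Thus $\tr D^\beta f=m!\,v^\beta$ $\mu$-a.e.\ on $E$, and $\Tr_mf\ne0$.
\end{proof}

In the main theorems the spaces supported in $\Gamma$ carry the unprimed exponents. We consider
\begin{equation}\label{eq:X}
X=A^s_{p,q,\Gamma},\qquad s\in\R,\quad1<p<\infty,\quad\begin{cases}1<q<\infty&\text{if }A=B,\\0<q<\infty&\text{if }A=F.\end{cases}
\end{equation}
Put $q^*:=q'$ if $A=B$ and $q^*:=p'$ if $A=F$. Put $t:=-s-\frac{n-d}{p'}$, and when $t>0$ write
\[
t=m+\sigma,\qquad m\in\N_0,\quad0<\sigma\le1 .
\]

\begin{thm}\label{thm:measures}
The space $X$ is non-trivial if and only if $t>0$. In that case, for $0\le k\le m$, the subspace $\cM_k$ is dense in $X$ if and only if $k=m$ or $\Gamma$ is not $(\sigma,p',q^*)$-flat.
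\end{thm}
\begin{proof}
By Lemma~\ref{lem:FB} we may assume $A=B$. We apply the preceding results with $(p',q')$ in place of $(p,q)$. For $t\ge0$, Proposition~\ref{prop:dual} and Theorem~\ref{thm:kernel} show that the annihilator of $X$ in $B^{-s}_{p',q'}$ is $\ker\Tr_m$, where $m=-1$ if $t=0$. So $X=\{0\}$ for $t=0$, and by inclusion for $t<0$. For $t>0$ we have $\{0\}\ne\cM_k\subset X$. By \eqref{eq:ann} and the Hahn--Banach theorem, $\cM_k$ is dense in $X$ if and only if $\ker\Tr_k=\ker\Tr_m$ in $B^{-s}_{p',q'}$. This is trivial for $k=m$. For $k<m$, its failure is implied by (b) of Proposition~\ref{prop:power}, and implies (c).
\end{proof}

\mainbox{\begin{thm}\label{thm:main}
Let $\Gamma\subset\Rn$ be a $d$-set with $0<d<n$. Let $X_1\subset X_2$ be non-trivial spaces of the form \eqref{eq:X}, of the same or different types, with parameters indexed accordingly. Then $X_1$ is dense in $X_2$ if and only if
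\[
m_1\ge m_2\qquad\text{or}\qquad\Gamma\text{ is not $(\sigma_2,p_2',q_2^*)$-flat}.
\]
\end{thm}}
\begin{proof}
The inclusion is continuous by the closed graph theorem, and $\cM_{m_1}$ is dense in $X_1$. So $X_1$ and $\cM_{m_1}$ have the same closure in $X_2$. If $m_1\ge m_2$, this closure contains $\cM_{m_2}$ and hence equals $X_2$. If $m_1<m_2$, apply Theorem~\ref{thm:measures} to $X_2$.
\end{proof}

If $p_1=p_2$ and $s_1>s_2$, the inclusion $X_1\subset X_2$ is automatic and $m_1\le m_2$. This gives the statement in \S\ref{sec:intro}. The case $m_1=m_2$, $\sigma_2=1$ is the limiting case of \cite[Rmk.~6.15]{CHM}.

\section{Density for all $s_1>s_2$}\label{sec:patches}

\begin{defn}
Let $0<\tau<1$ and $\eta>0$. A compact set $E\subset\Gamma$ with $\mu(E)>0$ is a \emph{$(\tau,\eta)$-patch} if
\begin{enumerate}[(P1)]
\item some real $u\in C^{1,\tau}(\Rn)$ satisfies $u=0$ and $\nabla u\ne0$ at every point of $E$;
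\item $\mu\{y\in\Gamma\setminus E:\dist(y,E)\le r\}\lesssim r^\eta$ for $0<r\le1$.
\end{enumerate}
A \emph{patch} is a $(\tau,\eta)$-patch for some $\tau$ and $\eta$.
\end{defn}

Condition (P1) places $E$ in a $C^{1,\tau}$ hypersurface. Condition (P2) says that the boundary of $E$ relative to $\Gamma$ has positive codimension. Part (ii) below is a Luzin-type approximation, with the level chosen so that (P2) holds.

\begin{prop}\label{prop:patch}
\begin{enumerate}[(i)]
\item If $\Gamma$ has a $(\tau,\eta)$-patch, it is $(\sigma,p,q)$-flat for $0<\sigma<\min\{\tau,\eta/p\}$.
\item If $\Gamma$ is $(\sigma,p,q)$-flat and $0<\tau<\sigma$, it has a $(\tau,\eta)$-patch with $\eta=\frac12\min\{1,p(\sigma-\tau)\}$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Take $v=\mathbf 1_E\nabla u$ and $\Lambda_j=0$, and use \eqref{eq:planes}. If $x,y\in E$ then $\delta_j(x,y)\lesssim2^{-j\tau}$. If exactly one of the points is in $E$ then $\delta_j(x,y)\lesssim1$, and by (P2) such pairs with $|x-y|\le2^{-j}$ have measure $\lesssim2^{-j(d+\eta)}$. Otherwise $\delta_j(x,y)=0$. So $\Delta_j\lesssim2^{-j\tau}+2^{-j\eta/p}$.

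(ii) Take $g$ as in \eqref{eq:g}, and put $v:=\tr\nabla g$, $Z_j:=2^{j(1+\tau)}U_j$ and $Z:=\sup_jZ_j$. By \eqref{eq:piece}, $\|Z_j\|_{p,\mu}\lesssim2^{-j(\sigma-\tau)}$, so $Z\in L_p(\mu)$. The sets $E_\lambda:=\{x\in\Gamma:Z(x)\le\lambda\}$ are closed. The monotone function $\lambda\mapsto\mu\{Z>\lambda\}$ is differentiable almost everywhere. Choose a point of differentiability $\lambda$ so large that $v$ is non-zero on a subset of $E_\lambda$ of positive measure.

With $\zeta$ as in the proof of Proposition~\ref{prop:power}, put $u:=\sum_j\zeta(Z_j)g_j$. By \eqref{eq:U} and \eqref{eq:piece}, $|D^\beta(\zeta(Z_j)g_j)|\lesssim2^{j(|\beta|-1-\tau)}$ on $\Rn$, so $u\in C^{1,\tau}(\Rn)$. On $E_\lambda$ we have $\zeta(Z_j)=1$ and $\zeta'(Z_j)=0$. Hence $u=0$ and $\nabla u=v$ $\mu$-a.e.\ on $E_\lambda$. By continuity $u$ vanishes on $E':=\supp(\mu|_{E_\lambda})\subset E_\lambda$.

Pick $x_0\in E'$ with $\nabla u(x_0)\ne0$. Choose $R>0$ such that $\nabla u\ne0$ on $B(x_0,R)$ and $r\mapsto\mu(B(x_0,r))$ is differentiable at $R$. Then $E:=E'\cap B(x_0,R)$ is compact, has positive measure, and satisfies (P1).

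Let $0<r\le1$, and choose $J\in\N_0$ with $2^J\le r^{-1/2}<2^{J+1}$. By the second estimate in \eqref{eq:U}, every $y\in\Gamma\setminus E$ with $\dist(y,E)\le r$, outside the null set $E_\lambda\setminus E'$, satisfies one of
\[
R<|y-x_0|\le R+r,\qquad\sup_{j>J}Z_j(y)>\lambda,\qquad\lambda<Z(y)\le\lambda e^{n2^Jr}.
\]
The corresponding sets have measures $\lesssim r$, $\lesssim2^{-Jp(\sigma-\tau)}$ and $\lesssim2^Jr$. This follows from the choice of $R$, Chebyshev's inequality and the choice of $\lambda$, respectively. So (P2) holds.
\end{proof}

Combining this with Theorems~\ref{thm:measures} and~\ref{thm:main}, we obtain the following.

\mainbox{\begin{thm}\label{thm:patch}
Let $\Gamma\subset\Rn$ be a $d$-set with $0<d<n$, and fix $A,p,q$ as in \eqref{eq:X}. The following are equivalent:
\begin{enumerate}[(a)]
\item $A^{s_1}_{p,q,\Gamma}$ is dense in $A^{s_2}_{p,q,\Gamma}$ whenever $s_2<s_1<-\frac{n-d}{p'}$;
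\item $\{\varphi\mu:\varphi\in\cD(\Rn)\}$ is dense in $A^s_{p,q,\Gamma}$ whenever $s<-\frac{n-d}{p'}$;
\item $\Gamma$ has no patch.
\end{enumerate}
If $\Gamma$ has a patch, there is $\eps>0$ such that density fails whenever $m\in\N$ and
\[
-\tfrac{n-d}{p'}-m-\eps<s_2<-\tfrac{n-d}{p'}-m\le s_1 .
\]
\end{thm}}

In particular, (a) and (b) do not depend on $A$, $p$ or $q$.

\begin{cor}\label{cor:cases}
The statements (a)--(c) hold in each of the following cases:
\begin{enumerate}[(i)]
\item $d>n-1$;
\item $d=n-1$ and $\Gamma$ is purely unrectifiable;
\item $\Gamma$ is self-similar, satisfies the open set condition, and lies in no hyperplane.
\end{enumerate}
On the other hand, if a non-empty relatively open subset of $\Gamma$ lies in a $C^\infty$ hypersurface, then the condition $m_1\ge m_2$ in Theorem~\ref{thm:main} is necessary for density.
\end{cor}
\begin{proof}
We show that in cases (i)--(iii) every compact $E\subset\Gamma$ satisfying (P1) is $\mu$-null. This is clear for (i) and (ii). For (iii) it is due to Mattila \cite{Mat}, and the argument is short. Each set $\Gamma\cap B(x,r)$, with $x\in\Gamma$ and $r\le1$, contains a similar copy of $\Gamma$ of diameter $\approx r$. So there is $c\in(0,1)$ such that, for any hyperplane, this set has a point $y$ at distance at least $cr$ from it. Use the tangent hyperplane at $x\in E$. For small $r$ the ball $B(y,cr/2)$ misses $E$, and it has measure $\gtrsim r^d$. Thus $E$ has no $\mu$-density points.

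In the last situation, \eqref{eq:g} holds with some $g\in\cD(\Rn)$, so $\Gamma$ is flat for all parameters.
\end{proof}

Cases (i) and (iii) can also be approached through Markov's inequality, as noted in \S\ref{sec:intro}. For every $0<d\le n-1$ a hyperplane contains a $d$-set. Hence the corollary answers the question in \cite[Rmk.~6.19]{CHM}: the restriction $m_1=m_2$ is optimal for the class of $d$-sets in $\Rn$ if and only if $d\le n-1$. It also answers Q for all self-similar $d$-sets with the open set condition, according to whether or not they lie in a hyperplane.

\section{Examples of sets with prescribed flatness}\label{sec:examples}

For given $\Gamma,p,q$, the set of $\sigma\in(0,1]$ for which $\Gamma$ is $(\sigma,p,q)$-flat is an interval $(0,\tau)$ or $(0,\tau]$ with $0\le\tau\le1$. We show that all these possibilities occur.

\subsection{Perturbed Cantor dusts}

Let $0<d<n-1$, $\rho:=7^{-(n-1)/d}<\frac17$ and $\cA:=\{0,\dots,6\}^{n-1}$. Given numbers $c_k=c_k(a_0,\dots,a_{k-1})\in[0,1]$, define
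\begin{equation}\label{eq:dust}
\Gamma:=\Big\{\sum_{k\ge0}\rho^k\big(a_k,\,c_ka_{k,1}^3\big):a_k\in\cA\Big\}\subset\R^{n-1}\times\R ,
\end{equation}
where $a_{k,1}$ is the first coordinate of $a_k$. Two points whose digits first differ at index $k$ are at distance $\approx\rho^k$. So $\Gamma$ is a bi-Lipschitz image of the self-similar Cantor dust obtained for $c_k\equiv0$. It is a compact $d$-set, and $\mu$ is comparable to the measure that makes the digits independent and uniform. A \emph{$k$-cylinder} is a subset obtained by fixing $a_0,\dots,a_{k-1}$.

\begin{prop}\label{prop:dust}
Let $(c_k)$ be a non-increasing sequence in $(0,1]$, independent of the digits. Then $\Gamma$ is $(\sigma,p,q)$-flat if and only if $(\rho^{-k\sigma}c_k)\in\ell_q$.
\end{prop}
\begin{proof}
Take $v=(0,\dots,0,1)$ and $\Lambda_j=0$, so that $\delta_j(x,y)=2^j|x_n-y_n|$. Points at distance at most $2^{-j}$ lie in a common $k(j)$-cylinder, where $\rho^{k(j)}\approx2^{-j}$. Hence $\Delta_j\lesssim c_{k(j)}$. Each value $k(j)$ is taken a bounded number of times, so the condition is sufficient.

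For necessity, note that a polynomial $R$ of degree at most $2$ that vanishes at all points $(a,a_1^3)$, $a\in\cA$, is zero. Indeed, $R(a,a_1^3)$ has degree at most $6$ in each variable, so it vanishes identically; and distinct monomials of $R$ give distinct monomials in $a$. By equivalence of norms,
\begin{equation}\label{eq:R}
|\nabla R(-w)|^p\lesssim\sum_{a\in\cA}|R(a,a_1^3)|^p
\end{equation}
uniformly for $w$ in a bounded set.

Let $v,\Lambda_j$ witness flatness. The $k$-cylinders have diameter at most $C\rho^k$. For large $k$ define $j=j(k)$ by $2^{-j-1}<C\rho^k\le2^{-j}$; distinct $k$ give distinct $j$. Let $x\in\Gamma$ and $T:=\rho^k\operatorname{diag}(1,\dots,1,c_k)$. In the $k$-cylinder containing $x$, fix all digits except $a_k$. The resulting points are $x+T(w+(a,a_1^3))$, $a\in\cA$, where $|w|\lesssim1$ because $(c_k)$ is non-increasing. Apply \eqref{eq:R} to $R(\xi)=P^x_j(x+T(w+\xi))$, for which $|\nabla R(-w)|=|Tv(x)|\ge\rho^kc_k|v(x)|$. Averaging over the digits after $a_k$ gives
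\[
2^{jd}\int_{B(x,2^{-j})}|P^x_j|^p\,d\mu\gtrsim\big(\rho^kc_k|v(x)|\big)^p .
\]
By \eqref{eq:lower}, $\Delta_{j(k)}\gtrsim c_k\|v\|_{p,\mu}$. So $(\rho^{-k\sigma}c_k)\in\ell_q$.
\end{proof}

For $0\le\tau\le1$, the choice $c_k=\rho^{k\tau}$ gives the interval $(0,\tau)$, and $c_k=\rho^{k\tau}/(k+1)$ gives $(0,\tau]$. With $c_k=\rho^{k\tau}(k+1)^{-b}$ and $\tau,b>0$, flatness at $\sigma=\tau$ holds exactly when $bq>1$. So the index $q$ can decide the answer.

For a concrete case take $c_k=\rho^{k/2}$, put $t_i=-s_i-\frac{n-d}2$, and let $0<t_1\le1<t_2$. Then $H^{s_1}_\Gamma$ is dense in $H^{s_2}_\Gamma$ precisely when
\[
t_2\in[\tfrac32,2]\cup[\tfrac52,3]\cup[\tfrac72,4]\cup\cdots .
\]

\begin{rem}
Condition (P2) cannot be omitted from Theorem~\ref{thm:patch}. In \eqref{eq:dust}, let $c_k=1$ if, for some $i\ge1$ with $i^2+i\le k$, the block $a_{i^2},\dots,a_{i^2+i-1}$ consists of zeros, and let $c_k=0$ otherwise. The set $\Gamma_0$ of points with no such zero block lies in $\{x_n=0\}$. It has positive measure, since $\prod_i(1-7^{-(n-1)i})>0$.

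Nevertheless $\Gamma$ has no patch. The set $\Gamma\setminus\Gamma_0$ is a countable union of similar copies of the set with $c_k\equiv1$, to which case (iii) of Corollary~\ref{cor:cases} applies. So a patch $E$ would lie in $\Gamma_0$ up to a null set. In each $i^2$-cylinder, a proportion $\gtrsim7^{-(n-1)i}$ of the measure is outside $\Gamma_0$. At $r\approx\rho^{i^2}$ the left-hand side of (P2) is therefore $\gtrsim7^{-(n-1)i}\mu(E)$, which is not $O(r^\eta)$ for any $\eta>0$.
\end{rem}

\subsection{Graphs}

The alternation also occurs for $C^1$ hypersurfaces. Let $n\ge2$ and $0<\tau<1$, and let $\psi$ be a real, compactly supported, orthonormal $C^2$ wavelet on $\R$. Put
\[
h(\xi):=\sum_{k\ge0}\sum_{i\in\mathbb Z}2^{-k(1+\tau)}\psi(2^k\xi-i),\qquad\Gamma:=\{(x',h(x_1)):x'\in[0,1]^{n-1}\}.
\]

\begin{prop}
The $(n-1)$-set $\Gamma$ is $(\sigma,p,q)$-flat if and only if $\sigma<\tau$.
\end{prop}
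\begin{proof}
Since $h\in C^{1,\tau}$, the set $\Gamma$ is itself a $(\tau,\eta)$-patch for every $\eta$. Proposition~\ref{prop:patch}(i) gives flatness for $\sigma<\tau$.

It remains to exclude $\sigma=\tau$. Suppose $v=(v',v_n)$ witnesses flatness in this case, with $\Lambda_j=0$. For $x\in\Gamma$, the ball $B(x,2^{-j})$ contains the graph over a cube $Q\subset[0,1]^{n-1}$ of side $\approx2^{-j}$. The first side of $Q$ contains the support of some $\psi(2^k\cdot-i)$ with $2^k\approx2^j$. This function is orthogonal to affine functions and to the other wavelets. Integrating $P^x_j(y',h(y_1))$ against it shows that the mean of $|P^x_j(y',h(y_1))|$ over $Q$ is $\gtrsim2^{-j(1+\tau)}|v_n(x)|$. By \eqref{eq:lower}, $2^{j\tau}\Delta_j\gtrsim\|v_n\|_{p,\mu}$, so $v_n=0$. Then $P^x_j(y)=v'(x)\cdot(y'-x')$, and \eqref{eq:lower} gives $\Delta_j\gtrsim\|v'\|_{p,\mu}$. Hence $v=0$, a contradiction.
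\end{proof}

\end{document}
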